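\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=purple, citecolor=purple, urlcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\avec}{\boldsymbol{a}}
\newcommand{\cvec}{\boldsymbol{c}}
\newcommand{\gvec}{\boldsymbol{g}}
\newcommand{\uvec}{\boldsymbol{u}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{\textbf{A short proof that maximal relative\\ projection constants stabilize}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(r,n)$ be the largest relative projection constant of an $r$-dimensional subspace of the real space $\ell_\infty^n$, and let $\lambda(r)$ be the maximal absolute projection constant in dimension $r$. Kumar, Mohar, Mojallal and Pragada proved that $\lambda(r,n)=\lambda(r)$ once $n\ge 2^r\binom{r+1}{2}$. We deduce this, with half the threshold, from the Chalmers--Lewicki formula using only the pigeonhole principle, one linear dependence and the convexity of a quadratic in one variable. As a supplement, we replace the pigeonhole step to obtain the subexponential threshold $(r^2+r)^{\sqrt r}$.
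\end{abstract}

\noindent
\textbf{Keywords:} Projection constants, Parseval frames, Convexity

\noindent
\textbf{MSC2020:} 46B20, 42C15, 15A60

\section{Introduction}

\subsection{Background}

All spaces in this article are real, and $[n]:=\{1,\ldots,n\}$. If $Y$ is a finite-dimensional subspace of a normed space $X$, its \emph{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of the linear projections of $X$ onto $Y$. Its \emph{absolute projection constant} $\lambda(Y)$ is the supremum of $\lambda(Y,X)$ over all $X$ that contain $Y$ isometrically. For integers $n\ge r\ge 1$, the \emph{maximal relative} and \emph{maximal absolute projection constants} are
\[
\lambda(r,n):=\sup\{\lambda(Y,\ell_\infty^n): Y\subseteq \ell_\infty^n,\ \dim Y=r\},
\qquad
\lambda(r):=\sup\{\lambda(Y):\dim Y=r\}.
\]
The two are linked by the classical facts
\begin{equation}\label{eq:limit}
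\lambda(r,n)\le\lambda(r,n+1)\qquad\text{and}\qquad \lim_{n\to\infty}\lambda(r,n)=\lambda(r);
\end{equation}
see \cite{Basso_2019} and \cite[III.B.5]{Wojtaszczyk}.

Kadets and Snobar \cite{KS} showed that $\lambda(r)\le\sqrt r$, but exact values are scarce. Chalmers and Lewicki \cite{CL_2010} proved Gr\"unbaum's conjecture that $\lambda(2)=\frac43$, and Der\c{e}gowska and Lewandowska \cite{DL} found $\lambda(3)$, $\lambda(7)$ and $\lambda(23)$. Kobos \cite{Kobos} gives an account of the history.

\subsection{Stability of $\lambda(r,n)$: Problem and results}

For $r\in\{1,2,3,7,23\}$, the limit in \eqref{eq:limit} is already reached at $n=\binom{r+1}{2}$. An argument in \cite{Basso_2019} that it is reached for every $r$ turned out to be flawed, and Basso then raised the following question.

\begin{problem}[Basso {\cite[Question A]{Basso_2024}}]
For fixed $r$, is $\lambda(r,n)$ equal to $\lambda(r)$ for all sufficiently large $n$? If so, from which value $n_r$ onwards?
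\end{problem}

Kumar, Mohar, Mojallal and Pragada \cite{KMMP} answered the first part by proving that $\lambda(r,n)=\lambda(r)$ for all $n\ge 2^r\binom{r+1}{2}$. Theirs is the only proof we know of. Our purpose is to give a simpler one, which also saves a factor of $2$.

\begin{theorem}\label{thm:main}
If $r\ge 1$ and $n\ge 2^{r-1}\binom{r+1}{2}$, then $\lambda(r,n)=\lambda(r)$.
\end{theorem}

Both proofs start from the Chalmers--Lewicki formula (Theorem \ref{thm:CL}). For each fixed $n$, it expresses $\lambda(r,n)$ as a maximum over Parseval frames $\x_1,\ldots,\x_n$ and unit weight vectors $\w$. We keep two ideas from \cite{KMMP}: to rescale frame vectors in a common orthant together with their weights, and to recognize the resulting quadratic term as a square.

Much of the work in \cite{KMMP} goes into showing that the rescaling preserves $\|\w\|_2=1$ and produces no linear term. To that end the authors take a maximizer, apply the Perron--Frobenius theorem, and use the equality case of Ky Fan's principle for a weighted Seidel matrix. This yields a symmetric matrix $H$ with $\x_i^\top H\x_i=\lambda(r,n)w_i^2$ for all $i$. They then apply Carath\'eodory's theorem in one orthant after another.

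Our observation is that neither the norm of $\w$ nor the linear term has to be controlled. We compare $\lambda(r,n)$ with $\lambda(r,n-1)$, and subtract $\lambda(r,n-1)\|\w\|_2^2$ from the objective instead of normalizing $\w$. This correction is linear in the scaling parameters, and linear terms do not affect convexity. The argument therefore applies to every frame, extremal or not, and involves no eigenvalues, graphs or optimality conditions. All that remains of Carath\'eodory's theorem is its familiar step of following a linear dependence until a coefficient vanishes. Passing to an extreme point to shrink a support is a standard use of convexity; Bilyk, Glazyrin, Matzke, Park and Vlasiuk \cite[Section 3]{BGMPV} apply it to energies on spheres.

It is asked in \cite{KMMP} whether $n_r=O(r^2)$. We do not settle this, but changing one step of our proof gives a subexponential bound.

\begin{theorem}\label{thm:subexp}
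If $r\ge 1$ and $n\ge (r^2+r)^{\sqrt r}$, then $\lambda(r,n)=\lambda(r)$.
\end{theorem}

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:subexp} is needed only for the supplementary Theorem \ref{thm:subexp}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $r\ge 1$ and put $d:=\binom{r+1}{2}$, the dimension of the space of symmetric $r\times r$ matrices. Vectors $\x_1,\ldots,\x_n\in\R^r$ form a \emph{Parseval frame} if $\sum_i\x_i\x_i^\top=I_r$.

\begin{theorem}[Chalmers--Lewicki \cite{CL_2009, CL_2010}; see {\cite[Theorem 1]{FS}}]\label{thm:CL}
For $n\ge r$,
\[
\lambda(r,n)=\max\sum_{i,j=1}^n w_iw_j|\ip{\x_i}{\x_j}|,
\]
where the maximum is over all Parseval frames $\x_1,\ldots,\x_n$ in $\R^r$ and all $\w\in\R^n_{\ge0}$ with $\|\w\|_2=1$.
\end{theorem}

By homogeneity, the double sum is at most $\lambda(r,n)\|\w\|_2^2$ for every $\w\in\R^n_{\ge0}$.

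Call a positive integer $n$ \emph{good} if every list of $n$ vectors in $\R^r$ has $d+1$ members which, after some of them are multiplied by $-1$, have pairwise non-negative inner products. In particular, a good $n$ satisfies $n-1\ge d\ge r$.

\begin{claim}[Pigeonhole]\label{claim:pigeonhole}
Every $n>2^{r-1}d$ is good.
\end{claim}

\begin{proof}
Change signs so that every first coordinate is non-negative. The vectors now lie in $2^{r-1}$ closed orthants, so one of these contains $d+1$ of them. Two vectors in the same closed orthant have a non-negative inner product.
\end{proof}

\begin{claim}[Deletion]\label{claim:deletion}
If $n$ is good, then $\lambda(r,n)\le\lambda(r,n-1)$.
\end{claim}

\begin{proof}
Take any Parseval frame $\x_1,\ldots,\x_n$ and any $\w\in\R^n_{\ge0}$. For $\cvec\in\R^n$, let
\[
F(\cvec):=\sum_{i,j=1}^n c_ic_j\,w_iw_j|\ip{\x_i}{\x_j}|\;-\;\lambda(r,n-1)\sum_{i=1}^n c_iw_i^2 .
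\]
By Theorem \ref{thm:CL}, it suffices to show that $F(\one)\le0$, where $\one=(1,\ldots,1)$. First note that
\begin{equation}\label{eq:boundary}
F(\cvec)\le 0\quad\text{whenever}\quad \cvec\in\R^n_{\ge 0},\quad \sum_{i=1}^n c_i\x_i\x_i^\top=I_r,\quad\text{and}\quad c_k\x_k=0\ \text{ for some }k.
\end{equation}
Indeed, the $n-1$ vectors $\sqrt{c_i}\,\x_i$ $(i\ne k)$ then form a Parseval frame. Theorem \ref{thm:CL}, with the weights $\sqrt{c_i}\,w_i$, bounds the double sum in $F(\cvec)$ by $\lambda(r,n-1)\sum_{i\ne k}c_iw_i^2$.

If some $\x_k$ is zero, then \eqref{eq:boundary} applies to $\cvec=\one$, so assume that none is. Replacing $\x_i$ by $-\x_i$ changes neither $\x_i\x_i^\top$ nor $F$. Since $n$ is good, we may thus assume that $\ip{\x_i}{\x_j}\ge0$ for all $i,j$ in a set $C$ of $d+1$ indices. Any $d+1$ symmetric $r\times r$ matrices are linearly dependent, so some non-zero $\avec\in\R^n$ supported on $C$ satisfies
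\[
\sum_{i\in C}a_i\x_i\x_i^\top=0 .
\]
Taking the trace gives $\sum_i a_i\|\x_i\|_2^2=0$, so $\avec$ has entries of both signs. Hence $\{t:\one+t\avec\in\R^n_{\ge0}\}$ is a bounded interval $[t_-,t_+]$ containing $0$, and at each endpoint some entry of $\one+t\avec$ vanishes. By \eqref{eq:boundary}, we have $F(\one+t_\pm\avec)\le0$.

Finally, $F(\one+t\avec)$ is a polynomial in $t$ of degree at most $2$, and the coefficient of $t^2$ is
\[
\sum_{i,j\in C}a_ia_j\,w_iw_j\ip{\x_i}{\x_j}=\Big\|\sum_{i\in C}a_iw_i\x_i\Big\|_2^2\ge0 .
\]
So it is convex. Being non-positive at $t_-$ and $t_+$, it is non-positive at $t=0$.
\end{proof}

By the two claims and \eqref{eq:limit}, the sequence $\lambda(r,n)$ is constant for $n\ge 2^{r-1}d$, and its value there is its limit $\lambda(r)$. Theorem \ref{thm:main} follows. \qed

\section{Proof of Theorem \ref{thm:subexp}}\label{sec:subexp}

We only need a substitute for Claim \ref{claim:pigeonhole}. We weight the vectors according to their correlation with a Gaussian vector, so that pairs with a negative inner product carry little weight. This idea comes from Rothvoss's proof \cite{Rothvoss} of Lovett's bound \cite{Lovett} for the log-rank problem; see also Barak, Kothari and Steurer \cite{BKS}. We combine it with the weighted form of Tur\'an's theorem.

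\begin{theorem}[Motzkin--Straus \cite{MS}]\label{thm:MS}
Let $G$ be a simple graph on $[m]$ with no clique of order $d+1$. Then, for all $p_1,\ldots,p_m\ge0$,
\[
\Big(\sum_{i=1}^m p_i\Big)^2\le d\sum_{i\nsim j}p_ip_j ,
\]
where the last sum is over the ordered pairs of non-adjacent vertices, including those with $i=j$.
\end{theorem}

\begin{claim}[Gaussian weights]\label{claim:gauss}
Every $n\ge(2d)^{\sqrt r}$ is good.
\end{claim}

\begin{proof}
Suppose that the list $\uvec_1,\ldots,\uvec_n$ shows that $n$ is not good. It still does so if we normalize its non-zero members and replace its zero members by arbitrary unit vectors, so assume that $\|\uvec_i\|_2=1$ for all $i$. Put $\uvec_{n+i}:=-\uvec_i$ for $i\in[n]$, and $t_{ij}:=\ip{\uvec_i}{\uvec_j}$ for $i,j\in[2n]$. The $4n^2$ numbers $t_{ij}$ are distributed symmetrically about $0$, so at most $2n^2$ of them are negative. Join distinct $i,j\in[2n]$ when $t_{ij}\ge0$. No clique contains both $i$ and $n+i$, so by our supposition there is no clique of order $d+1$.

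Let $s:=\sqrt r\,\ln(2d)$, let $\gvec$ be a standard Gaussian vector in $\R^r$, and set $p_i:=\exp(\sqrt s\,\ip{\gvec}{\uvec_i}-s/2)$. Then
\[
\mathbb{E}[p_ip_j]=\exp\big(\tfrac s2\|\uvec_i+\uvec_j\|_2^2-s\big)=e^{st_{ij}} .
\]
Taking expectations in Theorem \ref{thm:MS} gives
\begin{equation}\label{eq:upper}
\sum_{i,j=1}^{2n}e^{st_{ij}}\le d\Big(2ne^s+\sum_{t_{ij}<0}e^{st_{ij}}\Big)\le 2dne^s+2dn^2 .
\end{equation}

For a lower bound, let $T:=\sum_{i=1}^{2n}\uvec_i\uvec_i^\top$. The Cauchy--Schwarz inequality gives Welch's bound $\sum_{i,j}t_{ij}^2=\tr(T^2)\ge(\tr T)^2/r=4n^2/r$. The function $y\mapsto\cosh(s\sqrt y)$ is a power series in $y$ with non-negative coefficients, so it is increasing and convex for $y\ge0$. By symmetry and Jensen's inequality,
\begin{equation}\label{eq:lower}
\sum_{i,j=1}^{2n}e^{st_{ij}}=\sum_{i,j=1}^{2n}\cosh(st_{ij})\ge4n^2\cosh(s/\sqrt r)>2n^2e^{s/\sqrt r}=4dn^2 .
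\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} give $n<e^s=(2d)^{\sqrt r}$.
\end{proof}

Since $2d=r^2+r$, Theorem \ref{thm:subexp} follows from Claims \ref{claim:deletion} and \ref{claim:gauss} and from \eqref{eq:limit}. \qed

\end{document}
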